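# A short proof that meridians of non-simple (1,1)-knots are CTF-detected

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyu proved that the meridian of a non-simple (1,1)-knot in $S^3$ or a lens space is detected by a co-oriented taut foliation. We give a short elementary proof. We write down a 1-form on the ambient manifold that is positive on the knot and integrable outside a tubular neighbourhood of it. No branched surfaces or laminations are used, and the foliation is $C^\infty$.

## 1. Introduction

Let $L$ be $S^3$ or a lens space (not $S^1\times S^2$), with a genus one Heegaard splitting $L=V_-\cup_T V_+$. A knot $K\subset L$ is a *(1,1)-knot* if, after an isotopy, it misses meridian disks $E_\pm\subset V_\pm$, and $K\cap V_\pm$ is one unknotted arc in the ball obtained by cutting $V_\pm$ along $E_\pm$. The knot is *simple* if it bounds a disk, or is isotopic to a union of two arcs properly embedded in meridian disks of $V_-$ and $V_+$ whose boundaries meet minimally [He].

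A slope on the boundary of a knot exterior $M$ is *CTF-detected* if $M$ has a co-oriented taut foliation, transverse to $\partial M$, whose restriction to $\partial M$ has no Reeb annulus and has a closed leaf of that slope [BC, BGH].

**Theorem.** *Let $K\subset L$ be a non-simple (1,1)-knot. There are a tubular neighbourhood $N\cong D^2\times S^1$ of $K$ and a co-oriented $C^\infty$ foliation $\mathcal F$ of $M=L\setminus\operatorname{int}N$ such that:*

1. *$\mathcal F$ is transverse to every circle $\{q\}\times S^1$ with $q\in\partial D^2$;*
2. *some meridian $\partial D^2\times\{*\}$ lies in a leaf;*
3. *every leaf meets a closed transversal.*

By (1), $\mathcal F$ is transverse to $\partial M$, and $\mathcal F|_{\partial M}$ is the suspension of a circle diffeomorphism, so it has no Reeb annulus. Hence **the meridian of $K$ is CTF-detected**.

**Previous results.** Boyer, Gordon and Hu conjectured that meridional slopes are CTF-detected for a class of manifolds that includes all nontrivial knot exteriors in $S^3$, and proved the fibred case [BGH]. CTF-detection for non-simple (1,1)-knots is due to Lyu [Ly1, Theorem 1.2]. Lyu builds a branched surface from a Heegaard diagram and shows that it fully carries a lamination. This takes an induction on diagrams, a second induction on rational tangles to remove sink disks, Li's theorem on laminar branched surfaces [Li], and a gluing lemma of Gabai [Ga]. The later papers [Ly2, LN] build on the same machinery. I know of no other proof.

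**What is new.** The proof is new, as is the smoothness of the foliation, which [Ly1] does not claim. We use only standard facts about curves, arcs and disks, together with the Frobenius theorem.

**The idea.** Thicken $T$ to $T\times I$. The knot goes up through $T\times I$ along a vertical strand $\{w\}\times I$, and comes down along a strand that projects to a path in $T\setminus\{w\}$. If $K$ is not simple, this path crosses a sequence of straight circles in $T$. The sequence begins with meridians of $V_-$, ends with meridians of $V_+$, and consecutive circles meet at most in $w$. We tilt the horizontal planes steeply across the $k$-th circle near height $k$. This makes the descending strand positively transverse, and it spoils integrability only near the vertical strand, which is drilled out.

Descriptions of (1,1)-knots by torus braids and by paths in a punctured plane appear in [CM, Fr]. The tilting is modelled on the classical way of making a reduced word in a free group move a point of the line monotonically. It also resembles Roberts's use of sequences of disjoint arcs in surface bundles [Ro]. No result from these papers is needed.

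## 2. The knot as a path

Write $T=\mathbb R^2/\mathbb Z^2$ and $w=0\in T$. Thicken the splitting to
$$L=V_-\cup (T\times I)\cup V_+,$$
where $I$ is a compact interval. Choose coordinates $(u,\theta_\pm)\in D^2\times\mathbb R/\mathbb Z$ on $V_\pm$ so that $\theta_\pm|_T$ is induced by a primitive integral linear form on $\mathbb R^2$. The two forms are independent because $L\ne S^1\times S^2$.

Let $P$ be the universal cover of $T\setminus\{w\}$. It is homeomorphic to a plane, and it covers $\mathbb R^2\setminus\mathbb Z^2$. Write $\bar p\in T$ for the image of $p\in P$. Let $y_\pm:P\to\mathbb R$ be continuous lifts of $\theta_\pm$. Each is unique up to adding an integer, and comes from an affine function on $\mathbb R^2$ that is integral on $\mathbb Z^2$.

If $|y_\pm(p)|<1$, define a properly embedded arc $\tau_\pm(p)\subset V_\pm$ from $w$ to $\bar p$ by
$$r\longmapsto\big((1-r)^2u(w)+r^2u(\bar p),\ r\,y_\pm(p)\big),\qquad 0\le r\le1 .$$
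This arc either lies in the disk $\theta_\pm=0$ or is strictly monotone in $\theta_\pm$. It is therefore unknotted in any ball $D^2\times J$, where $J$ is an interval containing $0$ and $y_\pm(p)$ in its interior.

Given points $p_\pm\in P$ with $|y_\pm(p_\pm)|<1$, choose a path from $p_-$ to $p_+$, and let $\zeta:I\to T\setminus\{w\}$ be its projection. Define the knot
$$K(p_-,p_+)=\tau_-(p_-)\ \cup\ (\{w\}\times I)\ \cup\ \tau_+(p_+)\ \cup\ \{(\zeta(t),t):t\in I\}.$$
Let $U_\pm$ be the component of $\{|y_\pm|<1\}\subset P$ that contains $p_\pm$. A homotopy of paths gives an isotopy of their graphs, and $P$ is simply connected. So the knot type does not depend on the path, and it does not change when $p_\pm$ moves within $U_\pm$.

**Lemma 1.** *Every (1,1)-knot is isotopic to $K(p_-,p_+)$ for some choice of $y_\pm$ and $p_\pm$. If $U_-\cap U_+\neq\emptyset$, the knot is simple.*

*Proof.* Start with $K\cap(T\times I)=\{z,w\}\times I$. There is an isotopy of $T$, fixing $w$, that carries $\partial E_-$ to the straight circle $\theta_-=\frac12$. Extend it to an isotopy of $L$, supported near $\partial V_-$, that preserves the levels of $T\times I$ and fixes $\{w\}\times I$. Then move $E_-$, relative to $\partial V_-$, to the disk $\theta_-=\frac12$. Do the same at $V_+$, carrying $K$ along throughout.

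The strand $\{z\}\times I$ has become the graph of a path $\zeta$ in $T\setminus\{w\}$. Let $p_\pm$ be the ends of a lift of $\zeta$ to $P$, and choose $y_\pm$ so that $|y_\pm(p_\pm)|<\frac12$. Then $K\cap V_\pm$ and $\tau_\pm(p_\pm)$ are unknotted arcs with the same ends in the same ball, so they are isotopic. This proves the first claim.

Now suppose $p\in U_-\cap U_+$. Then $K=K(p,p)$, with $\zeta$ constant. The image of $p$ in $\mathbb R^2$ lies in the open parallelogram $Q=\{|y_-|<1,\ |y_+|<1\}$, and may be moved freely in $Q\setminus\mathbb Z^2$. The only possible lattice point of $Q$ is its centre $o$.

If $o\notin\mathbb Z^2$, move the image of $p$ to $o$. The arcs $\tau_\pm$ then lie in the meridian disks $\theta_\pm=0$, so $K$ is simple. If $o\in\mathbb Z^2$, the segment from $o$ to the image of $p$ projects to an embedded arc in $T$ to which both $\tau_-$ and $\tau_+$ are parallel. Then $K$ bounds a disk. ∎

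## 3. A chain of triangles

An *edge* is a lift to $P$ of an open segment in $\mathbb R^2\setminus\mathbb Z^2$ with both ends in $\mathbb Z^2$. Its *direction* is a primitive vector, defined up to sign. An edge is a properly embedded line in $P$, so it bounds two closed regions, which we call *half-planes*.

A *triangle* is a lift to $P$ of a closed lattice triangle of area $\frac12$ with its vertices removed. For any basis $v,v'$ of $\mathbb Z^2$, the edges with directions $v$, $v'$ and $v+v'$ cut $P$ into triangles. The dual graph of this tiling is a tree, since every edge separates $P$.

**Lemma 2.** *Any two half-planes $H\supset H'$ are the first and last terms of a finite decreasing sequence of half-planes in which the boundaries of consecutive terms are two sides of a triangle.*

*Proof.* Let $e=\partial H$ and $e'=\partial H'$. We induct on $b$, the absolute value of the determinant of their directions.

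If $b\le1$, then $e$ and $e'$ belong to a common tiling. Follow the path from $e$ to $e'$ in its dual tree, and take the forward half-plane of each edge met.

If $b\ge2$, choose a basis of $\mathbb Z^2$ in which $e$ has direction $(1,0)$ and $e'$ has direction $(a,b)$ with $0<a<b$. In the tiling for this basis, let $\Delta\subset H$ be the triangle with side $e$. Up to translation and sign, it lies over the triangle with vertices $(0,0),(1,0),(1,1)$. The form $bx_1-ax_2$ takes the values $0,\ b,\ b-a$ at these vertices, so its extremes occur exactly at the ends of the horizontal side. Hence any edge of direction $(a,b)$ that meets $\Delta$ crosses $e$.

Since $e'\subset H$, the edge $e'$ does not cross $e$, so it misses $\Delta$. Also $\Delta$ is connected and contains $e$, which misses $\operatorname{int}H'$. Thus $\Delta$ misses $H'$, and $H'$ lies in one of the two half-planes $H''\subset H$ cut off by the other sides of $\Delta$. For the pair $H''\supset H'$ the determinant is $a$ or $b-a$. Both are less than $b$, so induction applies. ∎

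**Lemma 3.** *Let $K$ be a non-simple (1,1)-knot. After possibly reversing the signs of $(\theta_-,y_-)$ and of $(\theta_+,y_+)$, we can write $K=K(p_-,p_+)$ with*
$$I=[0,n],\qquad y_-(p_-)=\tfrac14,\qquad y_+(p_+)=-\tfrac14,$$
*for an integer $n\ge5$. Moreover, we can choose $\zeta$ and affine maps $\lambda_0,\dots,\lambda_n:T\to\mathbb R/\mathbb Z$ with $\lambda_k(\zeta(k))=0$ so that:*

* **(a)** *on each $[k,k+1]$, the path $\zeta$ is affine and injective, and $d\lambda_k(\dot\zeta)$ and $d\lambda_{k+1}(\dot\zeta)$ are positive;*
* **(b)** *$(\lambda_0,\lambda_1,\lambda_2)=(\theta_--\frac14,\ \theta_--\frac12,\ \theta_-)$ and $(\lambda_{n-2},\lambda_{n-1},\lambda_n)=(\theta_+,\ \theta_++\frac12,\ \theta_++\frac14)$;*
* **(c)** *for $2\le k\le n-3$, the only common zero of $\lambda_k$ and $\lambda_{k+1}$ is $w$.*

*Proof.* By Lemma 1, $U_-$ and $U_+$ are disjoint. The set $\{|y_\pm|=1\}$ is a locally finite disjoint union of edges, and $U_\pm$ is one of its complementary regions. So each component of $P\setminus U_\pm$ is a half-plane bounded by one of these edges.

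Let $H$ be the component of $P\setminus U_-$ containing $U_+$. Let $H'$ be the half-plane opposite to the component of $P\setminus U_+$ containing $U_-$. Then $H'$ is connected, misses $U_-$ and contains $U_+$, so $H'\subset H$. The edges $\partial H$ and $\partial H'$ have different directions, so $H\ne H'$. Choose signs so that $y_-=1$ on $\partial H$ and $y_+=-1$ on $\partial H'$.

Number the sequence from Lemma 2 as
$$H=H_2\supsetneq H_3\supsetneq\dots\supsetneq H_{n-2}=H'.$$
For $2\le k\le n-2$, let $\lambda_k$ be induced by the primitive linear form that is constant along $\partial H_k$ and increases on crossing into $H_k$. Then $\lambda_2=\theta_-$ and $\lambda_{n-2}=\theta_+$. Define the other four maps by (b). The directions of two sides of a triangle form a basis of $\mathbb Z^2$, which gives (c).

Take a path in $P$ that is at the midpoint of $\partial H_k$ at time $k$, for $2\le k\le n-2$, and runs straight across the triangles in between. Extend it over $[0,2]$ by straight segments, with $y_-=\frac14,\frac12,1$ at times $0,1,2$. Extend it over $[n-2,n]$ similarly, with $y_+=-1,-\frac12,-\frac14$ at times $n-2,n-1,n$. The strips $0<y_-<1$ and $-1<y_+<0$ contain no lattice points, so these extensions exist, and their ends lie in $U_-$ and $U_+$.

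Take these ends as $p_\pm$, and let $\zeta$ be the projection of the path. On $[k,k+1]$, both $\lambda_k$ and $\lambda_{k+1}$ increase along $\zeta$ at a constant rate, by a total of $\frac14$ or $\frac12$. This gives (a). ∎

## 4. Proof of the theorem

Keep the notation of Lemma 3. Attach $V_\pm$ using radial collars. Extend the height function $T\times[0,n]\to[0,n]$ to a smooth function $s:L\to\mathbb R$ that depends only on $|u|$ in $V_\pm$.

### Step 1. The 1-form

Choose a small closed round disk $D\subset T$, centred at $w$, that misses $\zeta$ and the circles $\lambda_1=0$ and $\lambda_{n-1}=0$. Let $g:\mathbb R/\mathbb Z\to[0,1]$ be a smooth function equal to $1$ near $0$. Put
$$g_0=g_n=1,\qquad g_k=g\circ\lambda_k\quad(0<k<n).$$
By (c) and compactness, we may take the support of $g$ so small that $g_1=g_{n-1}=0$ on $D$, and
$$\operatorname{supp}g_k\cap\operatorname{supp}g_{k+1}\subset\operatorname{int}D\qquad(2\le k\le n-3).$$
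Let $f:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-\frac23,\frac23]$, and supported in $(-\frac34,\frac34)$. For a constant $C>0$, to be fixed in Step 2, define
$$
\omega=\begin{cases}
\displaystyle ds-C\sum_{k=0}^n f(s-k)\,g_k\,d\lambda_k&\text{on }T\times[0,n],\\[2ex]
ds-C\,d\theta_\pm&\text{on }V_\pm .
\end{cases}
$$
By (b), the first formula reduces to the second for $s\le\frac14$ and for $s\ge n-\frac14$. So $\omega$ is smooth. It is nowhere zero, since $\omega(\partial_s)=1$ on $T\times[0,n]$ and $\omega(-\partial_{\theta_\pm})=C$ on $V_\pm$. It has two further properties.

**(A)** *$\omega=ds$ on $D\times[\frac34,1]$ and on $D\times[n-1,n-\frac34]$.*

At these heights only the term $k=1$, or $k=n-1$, is present, and it vanishes on $D$.

**(B)** *$\omega\wedge d\omega$ is supported in $\operatorname{int}D\times[2,n-2]$.*

On $V_\pm$ the form is closed. On $T\times[k,k+1]$ only the terms $k$ and $k+1$ are present. If $k\in\{0,1,n-2,n-1\}$, then $\lambda_k$ and $\lambda_{k+1}$ differ by a constant. For any other $k$, one of the two terms vanishes near each point not lying over $\operatorname{int}D$. In both cases $\omega$ is locally $ds-F(s,\lambda)\,d\lambda$ for a single function $\lambda$. This involves only two variables, so $\omega\wedge d\omega=0$.

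### Step 2. Making the knot transverse

Call a piecewise smooth oriented curve *positive* if $\omega>0$ on all its one-sided tangent vectors. This condition on vectors is open and convex, so the corners of a positive curve can be rounded while keeping it positive.

Choose $0<\delta<\frac12$ so that $g_k(\zeta(t))=1$ whenever $|t-k|\le\delta$. Define a continuous zigzag $h:[0,n]\to[0,n]$ by linear interpolation of the values
$$h(k)=k,\qquad h(k+\delta)=k+\tfrac23,\qquad h(k+1-\delta)=k+\tfrac13,\qquad h(k+1)=k+1 .$$
Replace the graph of $\zeta$ in $K$ by the arc $\gamma(t)=(\zeta(t),h(t))$.

This does not change the knot type. Indeed, consider the polygonal arcs
$$t\longmapsto\big(\zeta(t),\,(1-r)t+r\,h(t)\big),\qquad 0\le r\le1 .$$
Their second coordinate fixes the integers and preserves each interval $(k,k+1)$, on which $\zeta$ is injective. So they are all embedded, and they meet the rest of $K$ only at their ends.

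On $[k,k+1]$ we have
$$\omega(\dot\gamma)=h'(t)-C\sum_{j=k}^{k+1}f\big(h(t)-j\big)\,g_j(\zeta(t))\,d\lambda_j(\dot\zeta).$$
Both summands are nonnegative by (a). On the middle piece of the zigzag, $h'<0$. On the first piece, the summand $j=k$ equals the positive constant $d\lambda_k(\dot\zeta)$. On the last piece, the summand $j=k+1$ equals the positive constant $d\lambda_{k+1}(\dot\zeta)$. Since $h$ does not depend on $C$, we get $\omega(\dot\gamma)<0$ everywhere once $C$ is large.

Orient $K$ so that it goes up $\{w\}\times[0,n]$, along $\tau_+$, backwards along $\gamma$, and backwards along $\tau_-$. The vertical strand is positive, and we have just shown that the reversed $\gamma$ is positive. Along $\tau_+$ the coordinate $\theta_+$ falls at a constant rate from $0$ to $-\frac14$. Along the reversed $\tau_-$ the coordinate $\theta_-$ falls from $\frac14$ to $0$. On both arcs $\omega$ therefore evaluates to $\dot s+C/4$, which is positive for large $C$.

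Fix such a $C$ and round the corners. Now $K$ is a smooth positive knot that meets $D\times[\frac12,n-\frac12]$ exactly in $\{w\}\times[\frac12,n-\frac12]$.

### Step 3. The foliation and its boundary

Choose a tubular neighbourhood $D^2\times S^1$ of $K$, thin enough that all the circles $\{q\}\times S^1$ are positive. Arrange that it meets $D\times[\frac12,n-\frac12]$ in $D_0\times[\frac12,n-\frac12]$, with this product structure, where $D_0\subset D$ is a smaller concentric disk.

Now widen this part radially. Let its cross-section grow from $D_0$ to $D$ over the heights $[\frac34,1]$, equal $D$ over $[1,n-1]$, and shrink back to $D_0$ over $[n-1,n-\frac34]$. Call the result $N$. Its circles $\{q\}\times S^1$ are still positive. Where the radius varies, $\omega=ds$ by (A), and in between the circles are vertical.

By (B), $\omega\wedge d\omega=0$ near $M=L\setminus\operatorname{int}N$. By the Frobenius theorem, $\ker\omega$ is tangent to a co-oriented $C^\infty$ foliation $\mathcal F$ of $M$. Positivity of the circles gives (1). By (A), the meridian $\partial D\times\{1\}$ lies in a leaf, which gives (2).

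### Step 4. Tautness

Each of $V_-$, $V_+$ and $\partial M$ is a compact product with a circle, whose circle fibres are positive when suitably oriented. Within each of them, any point can be joined to any other by a positive path: take any smooth path and superimpose sufficiently many uniform turns around the circle.

Both $V_-$ and $V_+$ meet $K$, and upward vertical segments in $T\times[0,n]$ are positive. So for every $x\in\operatorname{int}M$ there are positive paths in $L$ from $x$ to $K$ and from $K$ to $x$. Stop the first when it first meets $N$, and start the second when it last leaves $N$. Join the two resulting points by a positive path in $\partial M$.

This gives a positive loop in $M$ through $x$. A small perturbation makes it a smooth embedded closed transversal through $x$ in $\operatorname{int}M$. This proves (3), and the theorem. ∎
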